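# Biased Maker–Breaker Games on Bounded Degree Graphs of Large Chromatic Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duffus, Łuczak and Rödl asked whether Maker, playing against a fixed bias $b$, can claim a non-$k$-colorable subgraph of every graph of sufficiently large chromatic number. The known general sufficient condition requires the chromatic number to be logarithmic in the number of vertices. We give bounds that do not depend on the number of vertices. If the maximum degree is $\Delta$, then chromatic number $O_b(k\,5^{\log^*\Delta})$ suffices in the vertex game, and a bound depending only on $k$, $b$ and $\log^*\Delta$ suffices in the edge game. We also prove the corresponding result for hypergraphs, where a dependence on $\log^*\Delta$ is necessary.

## 1 Introduction

A hypergraph $H$ with a finite vertex set $X$ defines the following $(1:b)$ *Maker–Breaker game*. In each round Maker takes one free element of the *board* $X$, and then Breaker takes $b$ free elements, or all that remain. Maker wins if he eventually owns an edge of $H$, and Breaker wins otherwise. The integer $b$ is the *bias*. Throughout the paper Maker moves first.

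Two such games are associated with a graph $G$ and an integer $k\ge 2$. In the *vertex game* $\mathcal V_k(G)$ the board is $V(G)$, and Maker wants a set of vertices inducing a subgraph that is not $k$-colorable. In the *edge game* $\mathcal E_k(G)$ the board is $E(G)$, and Maker wants his edges to form a graph that is not $k$-colorable. For $k=2$ these are the two versions of the *odd cycle game*.

When $b=1$, strategy stealing shows that Maker wins both games once $\chi(G)$ is large in terms of $k$. This argument breaks down for $b\ge2$. The following problem goes back to Duffus, Łuczak and Rödl [6], who asked in particular about the $(1:2)$ game $\mathcal V_2(G)$.

**Question.** Given $b$ and $k$, does Maker win the $(1:b)$ games $\mathcal V_k(G)$ and $\mathcal E_k(G)$ on every graph $G$ of sufficiently large chromatic number?

Alon, Hefetz and Krivelevich [1] proved that, for fixed $b$ and $k$, a chromatic number of order $\log |V(G)|$ is enough. They also treated graphs whose chromatic number is large in a robust sense. Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer [7] answered the question for $k=2$ on graphs of linear minimum degree. They pointed out that no general bound on $\chi(G)$ independent of $|V(G)|$ was known.

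In this paper we prove such bounds. They depend on the graph only through its maximum degree, and the dependence is very weak. Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(h+1)=2^{\operatorname{tow}(h)}$, and let $\log^* x$ be the least $h$ with $\operatorname{tow}(h)\ge x$. For integers $b\ge1$ and $\Delta\ge2$ put
$$t(b,\Delta)=16\,b\,\lceil\log (2b)\rceil\,5^{\log^*\Delta}.$$

**Theorem 1.1.** *Let $G$ be a graph of maximum degree at most $\Delta$. If $\chi(G)>2k\,t(b,\Delta)$, then Maker wins the $(1:b)$ game $\mathcal V_k(G)$.*

**Theorem 1.2.** *Let $G$ be a graph of maximum degree at most $\Delta$. Maker wins the $(1:b)$ game $\mathcal E_k(G)$ if at least one of the following holds:*

1. $\chi(G)>2k^{t(b,\Delta)}$;
2. $\chi(G)>2k\lceil 10b\log (k(\Delta+1))\rceil$.

**Theorem 1.3.** *Let $H$ be a hypergraph in which every vertex shares an edge with at most $\Delta$ other vertices. If $\chi(H)>2t(b,\Delta)$, then Maker wins the $(1:b)$ game on $H$.*

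For fixed $b$ and $k$, the bounds in Theorems 1.1, 1.2(1) and 1.3 grow more slowly than every fixed iterate of $\log\Delta$. They therefore improve on the logarithmic bound even when $\Delta$ is as large as $|V(G)|-1$. Part (2) of Theorem 1.2 is the better bound when $k$ or $b$ is large.

We do not settle the Question in full, since our bounds tend to infinity with $\Delta$. For hypergraphs this cannot be avoided, and the iterated logarithm is the correct scale.

**Proposition 1.4.** *For every $k\ge1$ there is a hypergraph on at most $\operatorname{tow}(k+\log^*(4k+4))$ vertices which is not $k$-colorable and on which Breaker wins the $(1:2)$ game.*

Thus, for $b\ge2$, the bound in Theorem 1.3 cannot be lowered below $(1-o(1))\log^*\Delta$. We include the proposition for this estimate, and claim no priority for the existence of such hypergraphs.

All three theorems are proved by turning a winning strategy of Breaker into a coloring. We play several games against that strategy, so that every board element outside a very sparse random set is claimed in at least one of them. The colorings obtained from independent repetitions are then glued together. We have not tried to optimize the constants.

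The paper is organized as follows. After fixing notation, we collect our tools in Section 2. Sections 2.1 and 2.2 concern spread families and positional games, Section 2.3 contains the gluing lemma, and Section 2.4 constructs the sparse random set. Theorems 1.1 and 1.3 are proved in Section 3, Theorem 1.2 in Section 4, and Proposition 1.4 in Section 5. Section 6 lists some open problems.

### 1.1 Notation and terminology

Logarithms are to base $2$. All graphs and hypergraphs are finite, and every edge has at least two vertices. A coloring of a hypergraph $H$ is *proper* if no edge is monochromatic, and $\chi(H)$ is the least number of colors in a proper coloring. For $B\subseteq V(H)$, we obtain $H-B$ by deleting $B$ and all edges meeting it. The *shadow* of $H$ is the graph joining two vertices whenever they lie in a common edge.

For a finite set $X$ and $0<\rho<1$, let $X_\rho$ be the random subset containing each element independently with probability $\rho$. A *weight function* $w$ on $X$ assigns a number $w_S\ge0$ to every nonempty $S\subseteq X$. For $Y\subseteq X$ and $\delta>0$ we write
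$$w(Y)=\sum_{\emptyset\ne S\subseteq Y}w_S,\qquad w[\delta]=\sum_{\emptyset\ne S\subseteq X}w_S\,\delta^{|S|}.$$

## 2 Auxiliary results

### 2.1 Spread families

A random set $Y\subseteq X$ is *$\delta$-spread* if $\Pr[S\subseteq Y]\le\delta^{|S|}$ for every $S\subseteq X$. A family $\mathcal Y\subseteq2^X$ is *$\delta$-spread* if some $\delta$-spread random set takes all its values in $\mathcal Y$. This notion comes from Talagrand [9]. We will verify it through the following standard duality.

**Lemma 2.1.** *Suppose that for every weight function $w$ on $X$ there is $Y\in\mathcal Y$ with $w(Y)\le w[\delta]$. Then $\mathcal Y$ is $\delta$-spread.*

**Proof.** We may assume $X\neq\emptyset$. Consider the zero-sum game in which one player chooses $Y\in\mathcal Y$, the other chooses a nonempty $S\subseteq X$, and the first pays $\mathbf 1[S\subseteq Y]-\delta^{|S|}$. A mixed strategy of the second player is a weight function, so the value of the game is at most $0$. By the minimax theorem, the first player has a mixed strategy whose expected payment is at most $0$ against every $S$. ∎

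The next lemma is a version, for spread families, of Talagrand's discrete convexity problem [9]. We do not claim it as new. We recall Fourier arguments of this kind from recent work on that problem, and the signed kernel is of the type used by Friedgut [8]. We give the proof for completeness.

**Lemma 2.2.** *Let $0<\rho<1$, let $\mathcal Y\subseteq 2^X$ be $\rho$-spread, and let $\mathcal W\subseteq2^X$ satisfy $\Pr[X_\rho\in\mathcal W]\ge1/2$. Then $Y\subseteq W_1\cup W_2$ for some $Y\in\mathcal Y$ and $W_1,W_2\in\mathcal W$.*

**Proof.** Suppose not. Let $f$ be the indicator function of $\mathcal W$, and let $W,W'$ be independent copies of $X_\rho$. Put
$$\psi_z(W)=\frac{\mathbf 1[z\in W]-\rho}{\sqrt{\rho(1-\rho)}},\qquad \hat f(U)=\mathbb E\Big[f(W)\prod_{z\in U}\psi_z(W)\Big],\qquad \lambda=\frac{1-\rho}{\rho}.$$
If $z\notin W\cup W'$, then $\lambda\psi_z(W)\psi_z(W')=1$. Fix $Y\in\mathcal Y$. Whenever $f(W)f(W')=1$, some $z\in Y$ lies outside $W\cup W'$. Hence
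$$0=\mathbb E\Big[f(W)f(W')\prod_{z\in Y}\big(1-\lambda\psi_z(W)\psi_z(W')\big)\Big]=\sum_{U\subseteq Y}(-\lambda)^{|U|}\hat f(U)^2 .$$
It follows that $\hat f(\emptyset)^2\le\sum_{\emptyset\ne U\subseteq Y}\lambda^{|U|}\hat f(U)^2$. Average this over a $\rho$-spread choice of $Y$. Since $\lambda\rho=1-\rho$, Parseval's identity gives
$$\frac14\le\hat f(\emptyset)^2\le\sum_{U\ne\emptyset}(1-\rho)^{|U|}\hat f(U)^2\le(1-\rho)\operatorname{Var}f(W)<\frac14,$$
a contradiction. ∎

### 2.2 Basic positional games results

From now on the bias $b$ is fixed. A *reply rule* on $X$ is a function $\sigma$ assigning a set of at most $b$ elements of $X$ to every nonempty finite sequence of elements of $X$. A possibly empty sequence $(x_1,\dots,x_m)$ is *$\sigma$-legal* if its entries are distinct and $x_i\notin\sigma(x_1,\dots,x_j)$ whenever $j<i$. Such a sequence *claims* its entries and *blocks* the elements of the sets $\sigma(x_1,\dots,x_j)$, $1\le j\le m$.

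A strategy of Breaker gives a reply rule, defined arbitrarily on sequences that cannot occur. Its legal sequences are exactly the possible sequences of Maker's moves in a partial game. In particular, if the strategy is winning, then no legal sequence contains a winning set.

Given reply rules $\sigma_1,\dots,\sigma_t$ on $X$, choose a $\sigma_i$-legal sequence for each $i$. The set of elements claimed by none of these sequences is called a *residue*. Let $P(t,\delta)$ denote the following statement:

> For every finite set $X$ and all reply rules $\sigma_1,\dots,\sigma_t$ on $X$, the family of residues is $\delta$-spread.

The statement remains true when $\delta$ is increased. It also remains true when $t$ is increased, since empty sequences are legal.

The following lemma is a weighted form of Beck's criterion [2], with the usual proof.

**Lemma 2.3.** *$P(t,2^{-t/b})$ holds for every $t\ge1$.*

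**Proof.** Let $q=2^{-1/b}$. The intersection of $t$ independent $q$-spread sets is $q^t$-spread, so it suffices to treat $t=1$. Fix a reply rule and a weight function $w$.

We build a legal sequence one element at a time. Call an element *free* if it is neither claimed nor blocked. Let $a(z)$ be $q$ if $z$ is free, $0$ if $z$ is claimed, and $1$ otherwise. Put $\Phi=\sum_Sw_S\prod_{z\in S}a(z)$, and let $\varphi(z)$ be the sum of those terms for which $z\in S$.

As long as there is a free element, claim a free element $x$ with the largest value $\varphi(x)=:\varphi$. This decreases $\Phi$ by $\varphi$ and increases no term. Blocking a free element $z$ increases $\Phi$ by $(q^{-1}-1)\varphi(z)$ and multiplies each term by at most $q^{-1}$. The reply therefore increases $\Phi$ by at most
$$\varphi\,(q^{-1}-1)\sum_{i=0}^{b-1}q^{-i}=\varphi\,(q^{-b}-1)=\varphi .$$
So $\Phi$ does not increase from one round to the next. Its initial value is $w[q]$, and its final value is $w(Y)$, where $Y$ is the residue. Now apply Lemma 2.1. ∎

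### 2.3 From partial colorings to colorings

The following lemma is where the dependence on the number of vertices disappears. It says that a sufficiently spread set of uncolored vertices can be eliminated at the price of doubling the number of colors. The proof adapts the path counting argument for Lipschitz percolation of Dirr, Dondl, Grimmett, Holroyd and Scheutzow [5].

**Lemma 2.4.** *Let $H$ be a hypergraph on $V$ whose shadow has maximum degree at most $\Delta$. Let $B\subseteq V$ be a $\delta$-spread random set with $\delta<(\Delta+1)^{-2}$. If $\chi(H-B)\le r$ for every value of $B$, then $\chi(H)\le2r$.*

**Proof.** Let $B_1,B_2,\dots$ be independent copies of $B$. We will find an outcome and a function $h:V\to\{1,2,\dots\}$ such that

- **(L1)** $v\notin B_{h(v)}$ for every $v\in V$;
- **(L2)** $|h(u)-h(v)|\le1$ whenever $u$ and $v$ are adjacent in the shadow.

A *site* is a pair $(v,i)$ with $v\in V$ and $i\ge1$. An *up-step* goes from $(v,i)$ to $(v,i+1)$. For $i\ge2$, a *down-step* goes from $(v,i)$ to $(u,i-1)$, where $u$ is a neighbor of $v$ in the shadow. A *path* is a sequence of distinct sites which starts in $V\times\{1\}$ and proceeds by such steps. It is *open* if $v\in B_i$ for each of its up-steps $(v,i)\to(v,i+1)$.

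There are at most $|V|(\Delta+1)^\ell$ paths with $\ell$ steps. Each has at least $\ell/2$ up-steps, and these start at distinct sites. As the sets $B_i$ are independent and $\delta$-spread, such a path is open with probability at most $\delta^{\ell/2}$. Since $(\Delta+1)\sqrt\delta<1$, for large $\ell$ there is an outcome with no open path of $\ell$ steps. Fix this outcome.

Only finitely many sites are now reached by open paths, and these include all of $V\times\{1\}$. The set of reached sites is closed under down-steps, and under up-steps from sites $(v,i)$ with $v\in B_i$. Let $h(v)$ be the largest $i$ such that $(v,i)$ is reached. Closure under these up-steps gives (L1). Closure under down-steps gives $h(u)\ge h(v)-1$ for adjacent $u$ and $v$, which is (L2).

Let $c_i$ be a proper $r$-coloring of $H-B_i$. Give $v$ the color $\big(h(v)\bmod2,\ c_{h(v)}(v)\big)$, which is defined by (L1). On a monochromatic edge the values of $h$ have the same parity, so by (L2) they all equal some $i$. This edge would be a monochromatic edge of $H-B_i$ under $c_i$, which is impossible. ∎

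### 2.4 Small residues

To obtain a $(\Delta+1)^{-2}$-spread residue from Lemma 2.3, one needs about $2b\log\Delta$ games. The next theorem, on which our $\log^*$ bounds rest, shows that far fewer suffice.

**Theorem 2.5.** *For every $\Delta\ge2$, the statement $P(t(b,\Delta),\delta)$ holds for some $\delta<(\Delta+1)^{-6}$.*

We first prove a lemma in which only a sparse random subset of the board has to be claimed. The point is that the reply rules rarely hit elements of this subset that we have not yet looked at. The subset therefore breaks into small pieces which can be treated one after another, much as in Beck's algorithmic approach to the Local Lemma [3].

**Lemma 2.6.** *Suppose that $P(T,1/M)$ holds, where $T\ge1$ and $M\ge3$ are integers. Put $\rho=1/(8bT)$ and $\eta=2^{3-M}$. Let $2T$ reply rules and a weight function $w$ on $X$ be given. Then one can assign a residue $Y(W)$ to every $W\subseteq X$ so that, for $W=X_\rho$,*
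$$\mathbb E\,w\big(W\cap Y(W)\big)\le w[\eta].$$

**Proof.** We describe a procedure which constructs the $2T$ sequences, then check that they are legal, and finally estimate the weight of what is left. All choices are made by fixed deterministic rules, using only the information revealed so far.

Divide the reply rules into groups $0$ and $1$, of $T$ rules each. Initially all sequences are empty. To *examine* an element is to reveal whether it belongs to $W$. An element of $W$ will be either claimed or declared *lost* in the phase in which it is examined. Between phases, put
$$a(z)=\begin{cases}\eta&\text{if $z$ is unexamined,}\\ 1&\text{if $z$ is lost,}\\ 0&\text{otherwise.}\end{cases}$$
Let $\Phi=\sum_Sw_S\prod_{z\in S}a(z)$, and let $\varphi(z)$ be the sum of those terms for which $z\in S$.

As long as some element is unexamined, we run the following phase.

**Stage I.** Examine an unexamined element $x$ with the largest value $\varphi(x)$. If $x\notin W$, end the phase. Otherwise put $F_0=\{x\}$ and go to Stage II.

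**Stage II.** For $j=0,1,\dots$, as long as $F_j\ne\emptyset$, do the following.

1. For each rule $\sigma$ of group $j\bmod 2$, with current sequence $s$, define a reply rule on $F_j$ by $\sigma'(s')=\sigma(ss')\cap F_j$, where $ss'$ denotes concatenation. By $P(T,1/M)$, these $T$ rules have a random residue of expected size at most $|F_j|/M$. Choose legal sequences for them whose residue has at most $|F_j|/M$ elements. Append them to the corresponding current sequences, and declare the elements of this residue lost.
2. Examine all unexamined elements that have just been blocked. Let $F_{j+1}$ consist of those which belong to $W$.

*The sequences are legal.* At the start of each phase, and after each execution of step 2, every element claimed or blocked by any sequence has been examined. Hence $x$ is neither claimed nor blocked when it is chosen. For $j\ge1$, the elements of $F_j$ were neither claimed nor blocked before $F_{j-1}$ was processed, and during that processing only the sequences of the other group were extended. Thus, in step 1, no element of $F_j$ has been claimed or blocked by a sequence of group $j\bmod2$. Appending a $\sigma'$-legal sequence therefore gives a $\sigma$-legal sequence.

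Let $Y(W)$ be the final residue. Then $W\cap Y(W)$ is exactly the set of lost elements.

*Few elements are lost in a phase.* Condition on the history before a phase. Each element examined in the phase belongs to $W$ with probability $\rho$, independently of all earlier answers. Put $D=bT$ and $N=\sum_j|F_j|$, with $N=0$ if $x\notin W$. The sequences appended while processing $F_j$ have total length at most $T|F_j|$. So at most $D|F_j|$ elements are examined in the corresponding step 2.

Suppose $N\ge m\ge2$, and let $j$ be minimal with $|F_0|+\dots+|F_{j+1}|\ge m$. Then $|F_0|+\dots+|F_j|\le m-1$. Hence at least $m-1$ of the first $D(m-1)$ examinations in Stage II find an element of $W$. Consequently
$$\Pr[N\ge m]\le\binom{D(m-1)}{m-1}\rho^{m-1}\le(eD\rho)^{m-1}\le2^{1-m}.$$
The number $R$ of elements lost in the phase is at most $N/M$. Therefore
$$\Pr[R=i]\le2^{1-iM}\qquad\text{for every } i\ge1. \tag{2.1}$$

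*The potential does not increase in expectation.* Evaluate $\varphi$ at the start of the phase. The element $x$ is not lost, because $|F_0|/M<1$. Thus all terms of $\Phi$ containing $x$ vanish, which decreases $\Phi$ by $\varphi(x)$.

A term can increase only if it contains a newly lost element, and it is then multiplied by at most $\eta^{-R}$. By the choice of $x$, the old values of these terms sum to at most $R\varphi(x)$. So the phase changes $\Phi$ by at most $(R\eta^{-R}-1)\varphi(x)$. By (2.1),
$$\mathbb E\big[R\eta^{-R}\big]\le\sum_{i\ge1}i\,2^{i(M-3)}\,2^{1-iM}=2\sum_{i\ge1}i\,8^{-i}=\frac{16}{49}<1.$$
Hence the conditional expectation of the change is at most $0$.

There are at most $|X|$ phases. Initially $\Phi=w[\eta]$, and at the end $\Phi=w(W\cap Y(W))$. This proves the lemma. ∎

We can now prove the theorem.

**Proof of Theorem 2.5.** Put $L=\lceil\log(2b)\rceil$ and $T_h=16bL\,5^h$. Define $m_0=8$ and $m_{h+1}=2^{m_h}$. We show by induction on $h$ that
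$$P\big(T_h,\,1/(4m_h)\big)\ \text{ holds for every } h\ge0. \tag{2.2}$$
For $h=0$ this follows from Lemma 2.3, since $T_0\ge5b$.

Assume (2.2) for $h$, and put $T=T_h$, $M=4m_h$, $\rho=1/(8bT)$ and $\eta=2^{3-M}$. Let $5T$ reply rules and a weight function $w$ on $X$ be given. Divide the rules into three classes, of sizes $T$, $2T$ and $2T$. We have
$$\log(8bT)\le7+3L+3h\le16L\,5^h=T/b,$$
so $2^{-T/b}\le\rho$. By Lemma 2.3, the family $\mathcal Y$ of residues of the first class is $\rho$-spread.

Define a second weight function by
$$w'_U=\sum\big\{w_S:\ U\subseteq S,\ |U|=\lceil|S|/2\rceil\big\}.$$
If $S\subseteq Z_1\cup Z_2$, then one of $Z_1,Z_2$ contains at least half of $S$. Also, $S$ has at most $2^{|S|}$ subsets, and $\eta\le1$. Hence, for all $Z_1,Z_2\subseteq X$,
$$w(Z_1\cup Z_2)\le w'(Z_1)+w'(Z_2),\qquad w'[\eta]\le w[2\sqrt\eta\,]. \tag{2.3}$$

Apply Lemma 2.6 with $w'$ to the second and third classes, obtaining assignments $Y_1(\cdot)$ and $Y_2(\cdot)$. Let $\mathcal W$ be the family of all $W\subseteq X$ such that
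$$w'\big(W\cap Y_i(W)\big)\le4w'[\eta]\qquad\text{for } i=1,2.$$
By Markov's inequality, $\Pr[X_\rho\in\mathcal W]\ge1/2$. Lemma 2.2 gives $Y_0\in\mathcal Y$ and $W_1,W_2\in\mathcal W$ with $Y_0\subseteq W_1\cup W_2$.

The set $Y=Y_0\cap Y_1(W_1)\cap Y_2(W_2)$ is a residue of all $5T$ rules, and
$$Y\subseteq\big(W_1\cap Y_1(W_1)\big)\cup\big(W_2\cap Y_2(W_2)\big).$$
By (2.3), and since weight functions are supported on nonempty sets,
$$w(Y)\le8w'[\eta]\le8w[2\sqrt\eta\,]\le w[16\sqrt\eta\,].$$
As $m_h\ge8$, we have $16\sqrt\eta=2^{11/2-2m_h}\le2^{-2-m_h}=1/(4m_{h+1})$. Since $w$ was arbitrary and $5T=T_{h+1}$, Lemma 2.1 gives (2.2) for $h+1$.

Finally, we claim that $4m_h>(\operatorname{tow}(h)+1)^6$ for all $h\ge1$. For $h=1$ this reads $1024>729$. If it holds for $h$ and $y=\operatorname{tow}(h)$, then $m_h\ge6(y+1)$. Hence $m_{h+1}\ge2^{6(y+1)}\ge(2^y+1)^6$, which proves the claim. Taking $h=\log^*\Delta$ in (2.2) completes the proof. ∎

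## 3 The Vertex Game

In this section we prove Theorems 1.1 and 1.3. Our games are finite games of perfect information. So if Maker has no winning strategy, then Breaker has one.

**Proof of Theorem 1.1.** Suppose that Breaker wins $\mathcal V_k(G)$, and let $\sigma$ be the reply rule of a winning strategy. Put $t=t(b,\Delta)$ and apply Theorem 2.5 to $t$ copies of $\sigma$. We obtain a $\delta$-spread random residue $B\subseteq V(G)$ with $\delta<(\Delta+1)^{-6}$.

For every value of $B$, the set $V(G)\setminus B$ is the union of $t$ sets claimed by $\sigma$-legal sequences. Each of them induces a $k$-colorable graph, so $\chi(G-B)\le kt$. Lemma 2.4 gives $\chi(G)\le2kt$, contrary to the assumption. ∎

**Proof of Theorem 1.3.** Suppose that Breaker wins, and obtain $B\subseteq V(H)$ in the same way. Now $V(H)\setminus B$ is the union of $t=t(b,\Delta)$ sets, none of which contains an edge of $H$. Hence $\chi(H-B)\le t$. The shadow of $H$ has maximum degree at most $\Delta$, so Lemma 2.4 gives $\chi(H)\le2t$, a contradiction. ∎

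## 4 The Edge Game

In this section we prove Theorem 1.2. Here a residue is a set of edges, and we must convert it into a spread set of vertices.

**Proof of Theorem 1.2.** Suppose that Breaker wins $\mathcal E_k(G)$, and let $\sigma$ be the reply rule of a winning strategy. We show that both conditions fail.

**Condition (1).** Put $t=t(b,\Delta)$. Theorem 2.5, applied to $t$ copies of $\sigma$, gives a $\delta$-spread random residue $Y\subseteq E(G)$ with $\delta<(\Delta+1)^{-6}$. Let $B$ be the set of endpoints of the edges of $Y$. The edges of $G-B$ are covered by $t$ graphs, each of which is $k$-colorable. The product of their colorings shows that $\chi(G-B)\le k^t$.

If $S\subseteq B$, we can choose at each vertex of $S$ an incident edge that belongs to $Y$. There are at most $\Delta^{|S|}$ ways of choosing an incident edge at each vertex of $S$, and each involves at least $|S|/2$ distinct edges. Thus
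$$\Pr[S\subseteq B]\le(\Delta\sqrt\delta)^{|S|}.$$
Since $\Delta\sqrt\delta<(\Delta+1)^{-2}$, Lemma 2.4 gives $\chi(G)\le2k^t$.

**Condition (2).** Put $K=\lceil10b\log(k(\Delta+1))\rceil$. By Lemma 2.3, the single rule $\sigma$ has a $2^{-1/b}$-spread random residue $Y$. For each value of $Y$, fix a proper $k$-coloring $c$ of the graph $(V(G),E(G)\setminus Y)$. Every edge of $G$ that is monochromatic under $c$ belongs to $Y$.

Let $B$ be the union of all vertex sets in which every vertex has at least $K$ neighbors of its own color inside the set. Then $B$ itself has this property. Each color class of $c$ induces a $(K-1)$-degenerate subgraph of $G-B$. Hence $\chi(G-B)\le kK$.

It remains to show that $B$ is spread. Suppose that $\emptyset\ne S\subseteq B$, and let $U$ be the union of the components of $G[B]$ that meet $S$. Then:

- **(a)** $S\subseteq U$, and every component of $G[U]$ meets $S$;
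- **(b)** under $c$, the set $U$ spans at least $K|U|/2$ monochromatic edges of $G$, and all of them lie in $Y$.

We count the sets $U$ of size $j$ satisfying (a). Starting from $S$, such a set can be recovered by repeatedly asking whether the first untested neighbor of the known members belongs to $U$. At most $j\Delta$ questions are asked, and $j-|S|$ of the answers are positive. So there are at most
$$\binom{j\Delta}{j-|S|}\le\binom{j\Delta}{j}\le(e\Delta)^j$$
such sets. Each has $k^j$ colorings, and the set together with its coloring determines the edges in (b).

Put $\theta=e\Delta k\,2^{-K/(2b)}$. By the choice of $K$,
$$2\theta\le2e\Delta(\Delta+1)^{-5}<(\Delta+1)^{-2}.$$
A union bound now gives
$$\Pr[S\subseteq B]\le\sum_{j\ge|S|}\theta^j\le2\theta^{|S|}\le(2\theta)^{|S|}.$$
By Lemma 2.4, $\chi(G)\le2kK$. ∎

## 5 A Lower Bound for Hypergraphs

In this section we prove Proposition 1.4. Breaker's strategy is built on the Box Game of Chvátal and Erdős [4].

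**Proof of Proposition 1.4.** For $k\ge1$ and $s\ge0$ we construct a hypergraph $H(k,s)$ with two properties. It is not $k$-colorable, and Breaker wins the $(1:2)$ game on it even if Maker is given up to $s$ vertices of his choice before his first move.

Let $H(1,s)$ consist of a single edge with $s+2$ vertices. Both properties are clear.

Suppose that $H(k,s+1)$ has been constructed and has $m$ vertices. To form $H(k+1,s)$, take $s+2^m$ disjoint copies of $H(k,s+1)$. Add as edges all *transversals*, that is, all sets with exactly one vertex in each copy. In a proper $(k+1)$-coloring every copy would use all $k+1$ colors, so some transversal would be monochromatic. Hence $H(k+1,s)$ is not $(k+1)$-colorable.

We now describe Breaker's strategy. Call a copy *fresh* if Maker owns no vertex in it. Breaker distinguishes two kinds of rounds.

**(1) Maker plays in a copy that was not fresh.** Breaker answers in that copy according to its winning strategy. As Maker's head start he regards either the vertices of this copy given to Maker initially, or the single vertex with which Maker first entered it. The head start has size at most $s+1$, and extra vertices never harm Breaker. So Maker does not complete an edge inside a copy.

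**(2) Maker plays in a fresh copy.** Breaker spends both moves on fresh copies. At the start he declares $2^m$ fresh copies *active*. He groups the rounds of this kind into stages $i=1,\dots,m$, where stage $i$ has $2^{m-i}$ rounds.

At the start of stage $i$ there are $2^{m-i+1}$ active copies. During the stage Breaker goes through them, and claims one further vertex in each that is still fresh and has a free vertex. Maker enters at most $2^{m-i}$ of them during the stage. So at its end at least $2^{m-i}$ active copies are fresh and contain at least $i$ vertices of Breaker. He keeps exactly $2^{m-i}$ of these active.

If all stages are completed, then Breaker owns an entire copy. Otherwise some copy stays fresh until the end of the game. In both cases Maker has no transversal, so Breaker wins.

It remains to bound the size of $H(k,0)$. Let $x_i$ be the number of vertices of $H(i,k-i)$. Then $x_1=k+1$. In the construction above $s\le m$, so $m(s+2^m)\le4^m$. Thus $x_{i+1}\le4^{x_i}$, which gives $4x_{i+1}\le2^{4x_i}$. Therefore $x_k\le\operatorname{tow}(k+\log^*(4k+4))$. ∎

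## 6 Open problems

We close with three questions suggested by these results.

**The exact order for hypergraphs.** For $b=2$, Theorem 1.3 and Proposition 1.4 place the chromatic number needed to guarantee Maker's win between $(1-o(1))\log^*\Delta$ and $O(5^{\log^*\Delta})$. The exponential in the upper bound arises because every step in the proof of Theorem 2.5 multiplies the number of games by a constant. It would be interesting to know whether $O(\log^*\Delta)$ is the truth.

**Odd cycles.** The construction in Section 5 uses edges that meet every copy, and it does not apply to odd cycles in graphs. Can the dependence on $\Delta$ be removed from Theorems 1.1 and 1.2 when $k=2$? Our proofs use little about bipartite graphs, so further structure is available in this case.

**Better bounds in the edge game.** The bound in Theorem 1.2(1) is exponential in $t(b,\Delta)$, because colorings of edge classes are combined by a product. Is there a bound that is polynomial in $k$ for fixed $b$, and still depends on $\Delta$ only through $\log^*\Delta$?

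## References

[1] N. Alon, D. Hefetz and M. Krivelevich, Playing to retain the advantage, *Combin. Probab. Comput.* 19 (2010), 481–491.

[2] J. Beck, Remarks on positional games I, *Acta Math. Acad. Sci. Hungar.* 40 (1982), 65–71.

[3] J. Beck, An algorithmic approach to the Lovász Local Lemma I, *Random Structures Algorithms* 2 (1991), 343–365.

[4] V. Chvátal and P. Erdős, Biased positional games, *Ann. Discrete Math.* 2 (1978), 221–229.

[5] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Lipschitz percolation, *Electron. Commun. Probab.* 15 (2010), 14–21.

[6] D. Duffus, T. Łuczak and V. Rödl, Biased positional games on hypergraphs, *Studia Sci. Math. Hungar.* 34 (1998), 141–149.

[7] A. Ferber, R. Glebov, M. Krivelevich, H. Liu, C. Palmer, T. Valla and M. Vizer, The biased odd cycle game, *Electron. J. Combin.* 20(2) (2013); arXiv:1210.4342.

[8] E. Friedgut, On the measure of intersecting families, uniqueness and stability, *Combinatorica* 28 (2008), 503–528.

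[9] M. Talagrand, Are many small sets explicitly small?, *Proceedings of the 42nd ACM Symposium on Theory of Computing* (2010), 13–36.
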